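# A universal form of complex potentials with arbitrarily many spectral singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for a smooth, rapidly decaying complex potential to have a prescribed collection of spectral singularities (SSs), of any number and any orders. Every such potential has the form $U(x)=-2\partial_x^2\ln\tau_\pm(|x|)$ for $\pm x>0$. Here $\tau_\pm$ are determinants generated by two base functions $m_\pm(k)$, and the SSs are exactly the nonzero real zeros of $m_++m_-$. The determinants can always be made zero-free without changing this sum. This yields a complete description of the sets of SSs that can occur, and a closed formula for a potential with any finite list of SSs and bound states and no others. We also prove that an analytic formula in one arbitrary function and its derivatives, of the kind known for up to three SSs, cannot exist for four or more.

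## 1. Introduction

Spectral singularities (SSs) entered the theory of non-self-adjoint operators with the work of Naimark [1]. In wave physics they mark the threshold of a laser or the operating point of a coherent perfect absorber (CPA) [2–4]. For the equation
$$-\psi''+U(x)\psi=k^2\psi ,\qquad x\in\mathbb R, \tag{1}$$
an SS is a real zero $k_0\ne0$ of the transfer matrix element $M_{22}(k)$, and its order is the order of that zero. Positive and negative zeros describe lasing and absorption, respectively. Zeros in the upper half-plane $\mathbb C_+$ describe bound states.

Zezyulin and Konotop [5] showed that, under mild assumptions, $k_0$ is an SS exactly when
$$U=-w^2-iw'+k_0^2,\qquad w(\pm\infty)=\mp k_0. \tag{2}$$
This form controls a single wavenumber. Other design methods were given in [6,7], and [7] suggested using $N$ delta functions to create $N$ SSs. Konotop and Zezyulin [8] extended (2) to two and three SSs and posed the case of an arbitrary number as an open question. For lattices, that case was reduced to a nonlinear system to be solved numerically [9]. For half-line operators, Pavlov [10] and Hruščëv [11] related SSs to boundary zeros of smooth analytic functions and obtained examples with infinitely many SSs. This leaves three questions about (1). What replaces (2) for an arbitrary collection of SSs? Which collections occur? Why does the method of [8] stop at three?

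This paper answers all three. We derive a universal form in which the condition for SSs is linear, and prove that it is necessary (section 2) and sufficient (section 3). These two sections use classical half-line inverse theory, in which solvability of the inverse problem for a complex potential is a separate hypothesis [12–14]. The main new step is that this hypothesis can always be met without changing the SSs. This determines all possible sets of SSs (section 4) and gives an explicit solution of the problem posed in [8] (section 5). Section 6 shows that formulas like (2) end at three SSs, and section 7 discusses the scope of the results.

## 2. Universal form of a potential with an arbitrary set of spectral singularities

Let $\mathcal S_+$ be the space of smooth complex functions on $[0,\infty)$ that decay faster than any power, together with all their derivatives. We consider the class $\mathcal P$ of potentials for which both halves $q_\pm(x)=U(\pm x)$, $x>0$, belong to $\mathcal S_+$. A jump at the origin is allowed.

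Write $\hat g(k)=\int_0^\infty g(t)e^{ikt}dt$ and $H^2=\{\hat g:g\in L^2(0,\infty)\}$. A function is *smooth on* $\overline{\mathbb R}=\mathbb R\cup\{\infty\}$ if it is smooth in $k$, and in $1/k$ near infinity. Such functions are exactly those of the form
$$\text{const}+\hat g_1(k)+\hat g_2(-k),\qquad g_{1,2}\in\mathcal S_+, \tag{3}$$
and the representation is unique. One direction follows by integration by parts. The other follows by subtracting an expansion in powers of $(k+i)^{-1}$ and taking the Fourier transform of the remainder.

The functions with $g_2=0$ form the algebra $\mathcal A$ of functions analytic in $\mathbb C_+$ and smooth up to $\overline{\mathbb R}$. Allowing finitely many poles in $\mathbb C_+$ gives a larger class $\mathcal M$.

We call $m\in\mathcal M$ a *base function* if, for some $h\in\mathbb C$,
$$m(k)=\frac1{ik}+\frac h{(ik)^2}+O(k^{-3}),\qquad k\to\infty. \tag{4}$$
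Then $ik\,m(k)=1+\hat v(k)$ for large $\operatorname{Im}k$, where $v$ is an element of $\mathcal S_+$ plus an exponential polynomial. Define
$$\Omega(s,t)=\frac{v(s+t)+v(|s-t|)}2,\qquad \tau(x)=\det(I+\Omega_x),\qquad \rho(k)=\frac{m(-k)-m(k)}{2ik}. \tag{5}$$
Here $\Omega_x$ is the operator with kernel $\Omega$ on $L^2(0,x)$, and $\tau$ is its Fredholm determinant. A base function is *admissible* if
$$\rho(k)\ne0\ \text{ for all }k\in\mathbb R,\qquad \tau(x)\neq0\ \text{ for all }x>0. \tag{6}$$

Consider first $-\psi''+q\psi=k^2\psi$ on $x\ge0$, with $q\in\mathcal S_+$, and fix $h\in\mathbb C$. Let $f$ be the Jost solution, and let $\varphi$ and $\vartheta$ be the solutions with initial data $(1,h)$ and $(0,1)$. We use the classical representations [12]
$$f=e^{ikx}+\int_x^\infty K(x,y)e^{iky}dy,\qquad \varphi=\cos kx+\int_0^xG(x,t)\cos kt\,dt, \tag{7}$$
and $k\vartheta=\sin kx+\int_0^xG_1(x,t)\sin kt\,dt$. The kernels are smooth, $K$ and its derivatives decay rapidly, and $q=2\frac{d}{dx}G(x,x)$. Put
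$$u_0(k)=f(0,k),\qquad u_1(k)=f'(0,k),\qquad \Delta=u_1-hu_0,\qquad m=u_0/\Delta. \tag{8}$$
Thus $m$ is the Weyl function. By (7), $u_0-1$ and $u_1-iku_0$ belong to $\mathcal A$ and vanish at infinity.

Suppose that $\Delta$ has no real zeros. Then it has finitely many zeros in $\mathbb C_+$, so $m$ is a base function, with the same $h$ in (4). The Wronskian identity
$$u_0(-k)u_1(k)-u_0(k)u_1(-k)=2ik \tag{9}$$
gives $\rho(k)=1/[\Delta(k)\Delta(-k)]\ne0$.

Comparing initial data gives $f/\Delta=\vartheta+m\varphi$. With $\Theta=ik\vartheta$, this reads
$$(1+\hat v)\,\varphi=ikf/\Delta-\Theta. \tag{10}$$
For large $\operatorname{Im}k$, the first term on the right is the Fourier–Laplace transform of a distribution supported in $[x,\infty)$. The second is the transform of an odd distribution supported in $[-x,x]$. The inverse transform of twice the left side is therefore odd on $(-x,x)$, where it equals
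$$G(x,|t|)+v(x+t)+\int_{-x}^t v(t-s)G(x,|s|)\,ds .$$
Setting its even part to zero gives the Gelfand–Levitan equation
$$G(x,t)+\Omega(x,t)+\int_0^xG(x,s)\Omega(s,t)\,ds=0,\qquad 0<t<x. \tag{11}$$

Let $\mathbf G$ be the Volterra operator with kernel $G$ on $L^2(0,X)$. By (11), the kernel of $(I+\mathbf G)(I+\Omega_X)-I$ vanishes for $t<x$, so this is also a Volterra operator. Hence $I+\Omega_X$ is invertible, and $m$ is admissible. Equation (11) also identifies $-G(x,x)$ with the value at $(x,x)$ of the kernel of $\Omega_x(I+\Omega_x)^{-1}$. By Fredholm's formula this value is $\tau'(x)/\tau(x)$. Consequently,
$$q=-2(\ln\tau)''. \tag{12}$$

Now apply this to $q_\pm$ with $h_\pm=\pm h$. The functions $u_0^\pm$ and $u_1^\pm$ never vanish together. So $\Delta_\pm$ has a real zero only if $h$ is a value of $\pm u_1^\pm/u_0^\pm$ on the real axis. These values have zero planar measure, and we choose $h$ outside them. Finally, the Wronskian of the two outgoing Jost solutions of (1), evaluated at $x=0$, is
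$$2ikM_{22}=u_0^-u_1^++u_0^+u_1^-=\Delta_+\Delta_-\,(m_++m_-). \tag{13}$$
We have proved the following.

**Theorem 2.1 (Necessary condition).** *For every $U\in\mathcal P$ there are admissible base functions $m_\pm$, with $h_++h_-=0$, such that*
$$U(x)=-2\frac{d^2}{dx^2}\ln\tau_\pm(|x|),\qquad \pm x>0. \tag{14}$$
*The SSs of $U$, with their orders, are exactly the nonzero real zeros of $m_++m_-$.*

In particular, a potential with SSs of orders at least $n_j$ at $k_1,\dots,k_N$ is given by (14) with
$$m_\pm(k)=a(k)\prod_{j=1}^N\Big(\frac{k-k_j}{k+i}\Big)^{n_j}\pm b(k),\qquad a,b\in\mathcal M. \tag{15}$$
The first term is $1/(ik)+O(k^{-3})$, and $b=O(k^{-2})$.

To compare with (2), put $w=if'/f$, so that $1/m(k)=-iw(0,k)-h$. Formula (2) uses $w$ at one wavenumber and all points, whereas (14) uses it at one point and all wavenumbers.

## 3. Construction of the potential from base functions. Sufficient condition

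Conversely, let $m$ be any admissible base function. We must show that (12) defines a decaying potential whose Weyl function is $m$. We do so by constructing its Jost solution.

The function $(1+k^2)\rho(k)$ is even, smooth and nonzero on $\overline{\mathbb R}$, and equals $1$ at infinity. It therefore has a smooth even logarithm vanishing at infinity. By (3), this logarithm is $\hat\ell(k)+\hat\ell(-k)$ with $\ell\in\mathcal S_+$. Let $\kappa_l$ be the poles of $m$, repeated according to multiplicity, and define
$$\Delta(k)=i(k+i)e^{-\hat\ell(k)}\prod_l\frac{k-\kappa_l}{k+\kappa_l},\qquad u_0=m\Delta . \tag{16}$$
Then $u_0\in\mathcal A$, $u_0(\infty)=1$ and $u_0(\kappa_l)\neq0$. Moreover $\Delta(k)\Delta(-k)=1/\rho(k)$, so
$$u_0(-k)\Delta(k)-u_0(k)\Delta(-k)=2ik. \tag{17}$$
Put $S(k)=-\Delta(-k)/\Delta(k)$, $c=2ik/(u_0\Delta)$, and
$$F(t)=\frac1{2\pi}\int_{\mathbb R}[S(k)-1]e^{ikt}dk-i\sum\operatorname{Res}\,c(k)e^{ikt},\qquad t>0. \tag{18}$$
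Residues are taken only at the distinct points $\kappa_l$. By (3), $F\in\mathcal S_+$.

For $x\ge0$ and $\epsilon\in\{0,1\}$, consider the Marchenko equation in $L^2(x,\infty)$,
$$g(y)+\epsilon F(x+y)+\int_x^\infty F(y+s)g(s)\,ds=0. \tag{19}$$
With any $g\in L^2(x,\infty)$ associate
$$f(k)=\epsilon e^{ikx}+\int_x^\infty g(y)e^{iky}dy,\qquad \Psi(k)=f(-k)+S(k)f(k).$$
Let $\Pi$ be the sum of the principal parts of $e^{ikx}cf$ at the $\kappa_l$. Direct integration gives
$$e^{-ikx}\Pi(k)=\int_x^\infty e^{-iky}\Big[i\sum\operatorname{Res}_\zeta\,c(\zeta)f(\zeta)e^{i\zeta y}\Big]dy .$$
Write $\Psi-2\epsilon\cos kx-e^{-ikx}\Pi$ as $\int_{\mathbb R}\chi(y)e^{-iky}dy$. For $y>x$, the function $\chi(y)$ is the left side of (19). Hence (19) is equivalent to
$$R:=e^{ikx}(\Psi-2\epsilon\cos kx)-\Pi\in H^2. \tag{20}$$
When (20) holds, $\Psi$ continues meromorphically to $\mathbb C_+$, and $\Psi-cf$ is regular at every $\kappa_l$.

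**Theorem 3.1 (Sufficient condition).** *Let $m_\pm$ be admissible base functions with $h_++h_-=0$. Then the potential (14) belongs to $\mathcal P$, and (13) holds with $\Delta_\pm$ given by (16). Its SSs, with their orders, are exactly the nonzero real zeros of $m_++m_-$. If $m_\pm$ have no poles, then $M_{22}$ and $m_++m_-$ also have the same zeros in $\mathbb C_+$.*

*Proof.* By section 2, it suffices to find, for one admissible $m$, a potential $q\in\mathcal S_+$ for which (8) reproduces (16). We use two standard facts.

- An even or odd function in $(k+i)^ne^{-ikx}H^2$ extends to an entire function, by Morera's theorem.
- If $n=0$, its inverse Fourier transform is supported in $[-x,x]$.

*Step 1: uniqueness for (19).* Let $g$ solve (19) with $\epsilon=0$. The function
$$\Delta\Psi=\Delta(k)f(-k)-\Delta(-k)f(k)$$
is odd. It lies in $(k+i)e^{-ikx}H^2$, because $\Delta$ cancels the poles of $\Pi$. Hence $\varphi:=\Delta\Psi/(2ik)$ is entire and even, and $\varphi=\int_0^xG(t)\cos kt\,dt$ for some $G\in L^2(0,x)$.

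Define $\Theta=ikf/\Delta-ikm\varphi$, so that (10) holds. By (17),
$$\Theta=\tfrac12u_0\,(cf-\Psi)=\tfrac12\big[u_0(-k)f(k)-u_0(k)f(-k)\big].$$
The first expression shows that $\Theta$ is regular at the $\kappa_l$, and hence, by its definition, that $\Theta\in e^{-ikx}H^2$. The second shows that $\Theta$ is odd.

The argument that led from (10) to (11) now gives $(I+\Omega_x)G=0$. By (6), $G=0$. Then $\Theta=ikf/\Delta$ is the transform of a function supported both in $[-x,x]$ and in $[x,\infty)$. Thus $f=0$ and $g=0$.

*Step 2: the potential.* The integral operator in (19) is compact. So for $\epsilon=1$ and every $x\geq0$ there is a unique solution $g(y)=K(x,y)$.

After a shift to $L^2(0,\infty)$ the operator has kernel $F(2x+t+s)$. It depends smoothly on $x$ and tends to zero in norm, with all $x$-derivatives, as $x\to\infty$. The inverse of the identity plus this operator is therefore bounded on $x\ge0$, as is each of its $x$-derivatives. Equation (19) then shows that $K$ is smooth and decays rapidly with all its derivatives. Hence
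$$q(x):=-2\frac d{dx}K(x,x)\in\mathcal S_+ .$$
Applying $\partial_x^2-\partial_y^2$ to (19) and integrating by parts shows that $K_{xx}-K_{yy}-qK$ solves the homogeneous equation. It vanishes by Step 1. Thus $f(x,k)$ is the Jost solution for $q$.

*Step 3: the boundary values.* At $x=0$, try $f=u_0$. By (17), $\Psi=2ik/\Delta=cu_0$, which satisfies (20). Uniqueness gives $f(0,k)=u_0(k)$.

Put $u_1=f'(0,k)$. The derivative $\partial_xR$ is bounded for $0\le x\le1$ and real $k$. By dominated convergence of difference quotients, $\partial_xR\in(k+i)H^2$. At $x=0$ we have
$$\partial_x\Psi=\partial_xR-ik(R+\Pi)+\partial_x\Pi .$$
Therefore the odd function $\Delta\,\partial_x\Psi$ lies in $(k+i)^2H^2$ and is entire. Write it as $2ik\tilde h+k^2r(k)$, with $\tilde h$ constant and $r$ entire. Then $r$ is odd and belongs to $H^2$, so $r=0$. This gives
$$\Delta(k)u_1(-k)-\Delta(-k)u_1(k)=2ik\tilde h .$$
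Multiply this by $u_0(k)$, add (9) multiplied by $\Delta(k)$, and use (17). The result is $u_1=\Delta+\tilde hu_0$. Thus (8) holds, and (4) gives $\tilde h=h$. ∎

## 4. From base functions to all possible sets of spectral singularities

It remains to secure condition (6). The SSs depend only on the sum of the base functions, so their difference is available for this purpose. Part (a) below adapts a half-plane argument used for problems on a finite interval by Tkachenko [15] and Makin [16].

**Lemma 4.1.** *Let $m$ be a base function.*

*(a) If $m$ has no poles and $\operatorname{Re}(e^{i\theta}\rho)>0$ on $\mathbb R$ for some real $\theta$, then $m$ is admissible.*

*(b) In all cases, $m+\mu(k+i)^{-2}$ is admissible for every $\mu\in\mathbb C$ outside a set of zero planar measure.*

*Proof.* (a) In the absence of poles, $k^2\rho(k)=1+\int_0^\infty v(t)\cos kt\,dt$. Parseval's identity gives
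$$\langle(I+\Omega_x)g,g\rangle=\frac2\pi\int_0^\infty k^2\rho(k)\Big|\int_0^xg(t)\cos kt\,dt\Big|^2dk. \tag{21}$$
This is nonzero for $g\ne0$, so $\tau(x)\neq0$.

(b) The added term changes $\rho$ by $2\mu(1+k^2)^{-2}$. Thus the first condition in (6) fails only for $\mu$ on a smooth curve. The term changes $\Omega_x$ by $\mu P$, where the quadratic form of $P$ is the right side of (21) with $\rho=2(1+k^2)^{-2}$. So $P$ is positive and injective.

For fixed $x$, the entire function $\mu\mapsto\tau(x,\mu)$ is not identically zero. Otherwise there would be unit vectors $g_n$ with
$$1+\langle\Omega_xg_n,g_n\rangle+n\langle Pg_n,g_n\rangle=0,\qquad n=1,2,\dots$$
Then $P^{1/2}g_n\to0$, so $g_n\to0$ weakly. By compactness $\Omega_xg_n\to0$, which contradicts the displayed equality.

Every zero of $\tau$ therefore lies in one of the sets $\{\partial_\mu^{j-1}\tau=0,\ \partial_\mu^j\tau\ne0\}$, $j\ge1$. The Fredholm series shows that $\tau$ and its $\mu$-derivatives are $C^1$ in $(x,\mu)$. By the implicit function theorem, each of these sets is a countable union of $C^1$ graphs $\mu=\mu(x)$. Their projections to the $\mu$-plane have zero measure. ∎

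Thus the functions $a$ and $b$ in (15) can be chosen freely, subject to their normalization at infinity. Replacing $b$ by $b+\mu(k+i)^{-2}$ gives a regular potential with the required SSs for almost every $\mu$.

We can also control the bound states and remove the jump at the origin. By (13), for every $U\in\mathcal P$ the function $kM_{22}(k)/(k+i)$ belongs to $\mathcal A$ and equals $1$ at infinity. The next theorem shows that nothing else restricts its zeros.

**Theorem 4.2.** *Let $Z\in\mathcal A$ with $Z(\infty)\ne0$. There is a potential $U$ in the Schwartz class on $\mathbb R$ for which $kM_{22}(k)/(k+i)$ equals $Z(k)$ times an element of $\mathcal A$ without zeros in $\mathbb C_+\cup\overline{\mathbb R}$.*

*Proof.* Normalize $Z(\infty)=1$. For $g\in\mathcal S_+$ we have $\hat g\sim\sum_{n\ge0}g^{(n)}(0)(i/k)^{n+1}$, and by Borel's lemma the coefficients are arbitrary. We can therefore choose $g$ so that
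$$m_0(k):=\frac{Z(k)e^{\hat g(k)}}{i(k+i)}=\frac1{ik}+O(|k|^{-\infty}).$$
For $\lambda>0$, put
$$m_\pm=m_0\pm i\lambda Y,\qquad Y(k)=-\frac1{2\sqrt\pi}\int_0^\infty te^{-t^2/4}e^{ikt}dt .$$
Since $Y=O(k^{-2})$, these are pole-free base functions with $h_++h_-=0$. A Gaussian integral gives $Y(-k)-Y(k)=2ike^{-k^2}$. Hence $\rho_\pm=\rho_0\pm i\lambda e^{-k^2}$, and
$$\operatorname{Re}\rho_\pm\pm\operatorname{Im}\rho_\pm=\operatorname{Re}\rho_0\pm\operatorname{Im}\rho_0+\lambda e^{-k^2}.$$
Outside a fixed compact interval this is positive because $k^2\rho_0\to1$. On that interval it is positive for large $\lambda$. Lemma 4.1(a) and Theorem 3.1 give $U\in\mathcal P$ with the required $M_{22}$.

It remains to prove smoothness at $x=0$. For real $k$ we have $m_-(k)+m_+(-k)=O(|k|^{-\infty})$, and so
$$\frac{u_1^+(-k)}{u_0^+(-k)}=-\frac{u_1^-(k)}{u_0^-(k)}+O(|k|^{-\infty}).$$
The two quotients, with the signs shown, are the logarithmic derivatives at $x=0$ of the solutions of (1) that behave as $e^{-ikx}$ at $+\infty$ and at $-\infty$. By (7), each logarithmic derivative has on its own half-axis a differentiable expansion $-ik+\sum_{n\ge1}c_n(x)(-2ik)^{-n}$. The Riccati equation gives
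$$c_1=U,\qquad c_{n+1}=-c_n'-\sum_{j=1}^{n-1}c_jc_{n-j}.$$
Thus $c_n(+0)=c_n(-0)$ for all $n$. Since $c_n$ equals $(-1)^{n-1}U^{(n-1)}$ plus a polynomial in lower derivatives, all derivatives of $U$ match at the origin. ∎

We combine this with a theorem of Carleson, Taylor and Williams, and Novinger [17–19]. A nonempty closed subset $C$ of the unit circle is the boundary zero set of a nonzero function analytic in the disc and smooth in its closure if and only if $\ln\operatorname{dist}(\cdot,C)$ is integrable on the circle. The function can then be chosen without zeros in the open disc.

**Corollary 4.3.** *A set $E\subset\mathbb R\setminus\{0\}$ is the set of all SSs of some $U\in\mathcal P$ if and only if $E_0=E\cup\{0\}$ is compact and $\ln\operatorname{dist}(k,E_0)$ is locally integrable. The potential can then be chosen in the Schwartz class, with $M_{22}\neq0$ in $\mathbb C_+$.*

*Proof.* Map $\mathbb C_+$ onto the disc by $(k-i)/(k+i)$. For necessity, $E_0$ is the boundary zero set of $k^2M_{22}/(k+i)^2\in\mathcal A$, which is nonzero at infinity. For sufficiency, apply Theorem 4.2 to a function $Z\in\mathcal A$ that vanishes exactly on $E_0$. ∎

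For example, a smooth potential can lase exactly on the middle-thirds Cantor set in $[1,2]$. No potential in $\mathcal P$ lases at all the points $1/\ln n$, $n\ge2$.

## 5. Explicit potentials with any finite number of spectral singularities

Let $k_1,\dots,k_N$ be nonzero points with $\operatorname{Im}k_j\ge0$, repeated according to the desired orders. Define
$$p(k)=\Big(k+\sum_{j=1}^Nk_j+i(N+2)\Big)\prod_{j=1}^N(k-k_j),\qquad T(k)=(k-i)^{N+2}p(k),$$
$$Q(k^2)=\frac{T(k)-T(-k)}{2k}.$$
The polynomial $Q$ is monic of degree $N+1$, so we can choose $\mu$ with
$$2|\operatorname{Im}\mu|>\sup_{z\ge0}\frac{|\operatorname{Im}Q(z)|}{(1+z)^N}. \tag{22}$$
Each of the two equations
$$Q(\xi^2)\pm2\mu(1+\xi^2)^N=0 \tag{23}$$
then has no real roots, and has $N+1$ roots $\xi_l^\pm$ in $\mathbb C_+$.

These roots are simple for all but finitely many $\mu$. Indeed, $Q(-1)=-T(-i)/(2i)\ne0$, so a multiple root requires $\mp2\mu$ to be a critical value of $Q(z)/(1+z)^N$. We exclude these values. Omitting the superscripts $\pm$, put
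$$r_l=2\xi_l\Big(\frac{\xi_l-i}{\xi_l+i}\Big)^{N+2}\prod_{n\ne l}\frac{\xi_l+\xi_n}{\xi_l-\xi_n}.$$

**Theorem 5.1.** *The potential*
$$U(x)=-2\frac{d^2}{dx^2}\ln\det\Big[\delta_{ln}-\frac{r_l^\pm}{\xi_l^\pm+\xi_n^\pm}\,e^{i(\xi_l^\pm+\xi_n^\pm)|x|}\Big]_{l,n=1}^{N+1},\qquad\pm x>0, \tag{24}$$
*is bounded and decays exponentially, and*
$$M_{22}(k)=\frac{(k+i)^{N+2}\,p(k)}{k\prod_{l=1}^{N+1}(k+\xi_l^+)(k+\xi_l^-)}. \tag{25}$$
*Its SSs and bound states are exactly $k_1,\dots,k_N$, with the prescribed orders.*

*Proof.* Take
$$m_\pm(k)=\frac{p(k)}{i(k+i)^{N+2}}\pm\frac\mu{(k+i)^2}.$$
The first factor of $p$ makes the first term $1/(ik)+O(k^{-3})$, so $h_++h_-=0$. The zero of that factor lies in the lower half-plane. We compute
$$\rho_\pm=\frac{Q(k^2)\pm2\mu(1+k^2)^N}{(1+k^2)^{N+2}}.$$
By (22), each of $\operatorname{Im}\rho_\pm$ has a strict constant sign, so Lemma 4.1(a) applies. On each half-axis, (16) becomes
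$$\Delta=\frac{i(k+i)^{N+2}}{\prod_l(k+\xi_l)},\qquad\text{whence}\qquad S=\Big(\frac{k-i}{k+i}\Big)^{N+2}\prod_l\frac{k+\xi_l}{k-\xi_l}.$$
Formula (25) follows from (13).

Evaluating (18) by residues gives $F(t)=i\sum_lr_le^{i\xi_lt}$. Equation (19) thus reduces to a linear system with the matrix in (24). Its determinant is nonzero by Step 1 of Theorem 3.1, and it tends to $1$ exponentially. By Cramer's rule, $K(x,x)$ is the logarithmic derivative of this determinant. This gives (24). ∎

The two halves of (24) are complex Bargmann potentials [20]. Only the two polynomial equations (23) have to be solved to obtain them.

Suppose the list $\{k_j\}$ is invariant under $k\mapsto-k^*$. Then $Q$ is real, and every nonreal $\mu$ satisfies (22). For imaginary $\mu$ we have $v_-=v_+^*$, so $U$ is $\mathcal{PT}$ symmetric. This gives CPA-lasers at any number of prescribed wavelengths. For the four SSs $\pm k_1,\pm k_2$, for example,
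$$Q(z)=(z-k_1^2)(z-k_2^2)(z^3+21z^2-105z+35).$$

## 6. Absence of a local form for four or more spectral singularities

Formula (2) and the formulas of [8] are *local*. They express $U(x)$ through a generating function and its derivatives at $x$, and small compactly supported changes of that function preserve the SSs. We now show that this is impossible for four SSs. The proof first localizes the problem by a gluing argument. It then uses the highest-derivative method for underdetermined differential equations, which goes back to Hilbert and Cartan [21,22].

Let $J$ be a bounded open interval. Let $\mathcal F(x,y_0,\dots,y_r)$ be smooth for $x\in\overline J$, $|y_l|<\varepsilon$, and holomorphic in the $y_l$. Let $U_0\in L^1(\mathbb R)$ equal $\mathcal F(x,0,\dots,0)$ on $J$. For $y\in C_c^\infty(J)$ with $|y^{(l)}|<\varepsilon$, $l\le r$, define
$$U_y=\mathcal F(x,y,y',\dots,y^{(r)})\ \text{ on }J,\qquad U_y=U_0\ \text{ elsewhere}.$$
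Here $y$ represents a change of the generating function.

**Theorem 6.1.** *If all the potentials $U_y$ have SSs at the same four distinct points $k_1,\dots,k_4$, then $\mathcal F$ does not depend on $y_0,\dots,y_r$.*

*Proof.* *Step 1: localization.* Let $J'\subset J$ be an interval on whose closure the four SS-solutions $\psi_j$ of $U_0$ do not vanish. Such intervals cover a dense subset of $J$. Consider small $y\in C^r_c(J')$. By continuity, $U_y$ has the same four SSs, and the functions $w_j=i\psi_j'/\psi_j$ for $U_y$ are finite on $J'$.

Each $\psi_j$ is proportional both to a left and to a right Jost solution. So $w_j(x)$ is determined by $y$ to the left of $x$, and also by $y$ to the right of $x$. If two functions $y$ have equal derivatives up to order $r$ at $x$, we can glue the left part of one to the right part of the other. It follows that they give the same $w_j(x)$. Thus
$$(w_1,\dots,w_4)(x)=\Phi\big(x,y(x),\dots,y^{(r)}(x)\big).$$
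Taking for $y$ a polynomial times a cutoff shows that $\Phi$ is smooth and is holomorphic in the $y_l$, for $x$ in a compact subinterval of $J'$ and small $y_l$.

Multiply vectors componentwise, and put $\mathbf k=(k_1,\dots,k_4)$, $\mathbf 1=(1,1,1,1)$, $\partial_l=\partial/\partial y_l$ and $D=\partial_x+\sum_l y_{l+1}\partial_l$. The four equations (2) become
$$D\Phi=i(\Phi^2-\mathbf k^2+\mathcal F\mathbf 1). \tag{26}$$
If $\Phi$ does not depend on the $y_l$, neither does $\mathcal F$ on this domain. The theorem then follows by holomorphy in the $y_l$ and continuity in $x$. Suppose instead that $n$ is the largest index with $\partial_n\Phi\not\equiv0$.

*Step 2: an algebraic constraint.* We have $\partial_lD=D\partial_l+\partial_{l-1}$, where derivatives with negative indices are zero. Differentiating (26) gives
$$\partial_{l-1}\Phi=2i\Phi\,\partial_l\Phi-D\partial_l\Phi+i(\partial_l\mathcal F)\mathbf 1 .$$
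Take $l=n+1,n,n-1$ in turn and use (26). With scalar functions $\alpha\not\equiv0$, $\beta$, $\gamma$, $\delta$, we obtain
$$\partial_n\Phi=\alpha\mathbf 1,\qquad \partial_{n-1}\Phi=2i\alpha\Phi+\beta\mathbf 1,\qquad \partial_{n-2}\Phi=-2\alpha(\Phi^2+\mathbf k^2)+\gamma\Phi+\delta\mathbf 1 .$$
Let $V$ be the span of $\mathbf 1$, $\Phi$ and $\Phi^2+\mathbf k^2$. Then $\partial_{n-2}\partial_{n-1}\Phi\in V$, whereas $\partial_{n-1}\partial_{n-2}\Phi\in-8i\alpha^2\Phi^2+V$. Hence $\Phi^2\in V$ wherever $\alpha\ne0$.

*Step 3: contradiction.* No two of the $w_j$ coincide on an interval. If they did, (2) would force opposite wavenumbers and proportional SS-solutions, contrary to their asymptotics. So there is a nonempty connected open set on which $\alpha\neq0$ and the components of $\Phi$ are distinct.

On this set $\mathbf 1,\Phi,\Phi^2,\Phi^3$ form a basis of $\mathbb C^4$. Step 2 gives $\mathbf k^2=b_0\mathbf 1+b_1\Phi+b_2\Phi^2$ with smooth scalar coefficients. Applying $D$, we find
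$$(Db_0)\mathbf 1+(Db_1)\Phi+(Db_2)\Phi^2+i(b_1\mathbf 1+2b_2\Phi)\big[(1-b_2)\Phi^2-b_1\Phi+(\mathcal F-b_0)\mathbf 1\big]=0 .$$
The coefficient of $\Phi^3$ gives $b_2\equiv0$ or $b_2\equiv1$. The coefficient of $\Phi^2$ then gives $b_1(1-3b_2)=0$, so $b_1=0$.

If $b_2=0$, all four $k_j^2$ are equal, which is impossible. If $b_2=1$, applying $\partial_n$ to $\mathbf k^2=b_0\mathbf 1+\Phi^2$ shows that $2\alpha\Phi$ is a multiple of $\mathbf 1$. This contradicts the distinctness of the components of $\Phi$. ∎

## 7. Discussion and conclusion

Representation (14) extends the universal form (2) from one SS to an arbitrary collection, and turns the positions and orders of the SSs into linear conditions on the base functions. Theorem 4.2 and Corollary 4.3 determine which collections occur. Theorem 5.1 answers the question of [8] in closed form, and it also fixes the orders and excludes unwanted SSs and bound states. Theorem 6.1 shows that the three SSs reached in [8] are the most that an analytic local formula can provide.

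The class $\mathcal P$ requires more smoothness and decay than [5] needs for a single SS, and we have not treated slowly decaying potentials. The explicit potentials (24) may jump at the origin. Theorem 4.2 provides smooth potentials with the same SSs and bound states, but through Fredholm determinants instead of finite ones.

## References

1. M. A. Naimark, Trudy Moskov. Mat. Obshch. **3**, 181 (1954).
2. A. Mostafazadeh, Phys. Rev. Lett. **102**, 220402 (2009).
3. Y. D. Chong, L. Ge, H. Cao and A. D. Stone, Phys. Rev. Lett. **105**, 053901 (2010).
4. S. Longhi, Phys. Rev. A **82**, 031801 (2010).
5. D. A. Zezyulin and V. V. Konotop, New J. Phys. **22**, 013057 (2020); arXiv:1910.06915.
6. A. Mostafazadeh, Ann. Phys. **341**, 77 (2014).
7. V. V. Konotop, E. Lakshtanov and B. Vainberg, Phys. Rev. A **99**, 043838 (2019).
8. V. V. Konotop and D. A. Zezyulin, *Construction of potentials with multiple spectral singularities*, arXiv:2005.01383 (2020).
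9. D. A. Zezyulin and V. V. Konotop, *A universal form of arrays with spectral singularities*, arXiv:2005.08597 (2020).
10. B. S. Pavlov, *The nonself-adjoint Schrödinger operator I, II*, in Topics in Mathematical Physics, vols. 1, 2 (Consultants Bureau, 1967, 1968).
11. S. V. Hruščëv, Indiana Univ. Math. J. **33**, 613 (1984).
12. V. A. Marchenko, *Sturm–Liouville Operators and Applications* (Birkhäuser, 1986).
13. V. E. Lyantse, Mat. Sb. **72**, 537 (1967).
14. G. Freiling and V. Yurko, *Inverse Sturm–Liouville Problems and Their Applications* (Nova Science, 2001).
15. V. A. Tkachenko, Adv. Soviet Math. **19**, 41 (1994).
16. A. Makin, *Inverse problems of spectral analysis for the Sturm–Liouville operator with regular boundary conditions*, arXiv:math/0602584 (2006).
17. L. Carleson, Acta Math. **87**, 325 (1952).
18. B. A. Taylor and D. L. Williams, Canad. J. Math. **22**, 1266 (1970).
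19. W. P. Novinger, Illinois J. Math. **15**, 80 (1971).
20. V. Bargmann, Rev. Mod. Phys. **21**, 488 (1949).
21. D. Hilbert, Math. Ann. **73**, 95 (1912).
22. É. Cartan, Bull. Soc. Math. France **42**, 12 (1914).
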